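\documentclass[a4paper,12pt,oneside,reqno]{amsart}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Asl}{\operatorname{Asl}}

\begin{document}

\title{Aging in Metropolis dynamics of the REM: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{82C44, 60K37, 60J27}
\keywords{aging, Metropolis dynamics, Random Energy Model, random environments,
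resolvent, arcsine law}

\begin{abstract}
We give a short, self-contained proof of Gayrard's theorem that the two-time
correlation function of Metropolis dynamics of the Random Energy Model (REM)
converges almost surely to the arcsine distribution function. The proof covers
the full range of time-scales and temperatures of that theorem. It uses no clock
process, no functional limit theorem and no hitting time estimate. Instead, we
observe the dynamics at exponential times and read off its law from a resolvent
identity in which all terms are non-negative. Aging is thereby reduced to a law
of large numbers for one sum over the vertices of the cube.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

A disordered system \emph{ages} if the time it needs to forget its present state
grows with the time for which it has already evolved. The trap models of Bouchaud
and Dean \cite{Bou92}, \cite{BD95} predict a precise form for this effect: two-time
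correlations should depend only on the ratio of the two times, through the
generalized arcsine law. Derrida's REM \cite{De81} is the simplest spin glass in
which one can try to derive this prediction from a microscopic dynamics.

This was first done for the Random Hopping dynamics, a time change of the simple
random walk, on time-scales close to equilibrium in \cite{BBG03} and on shorter
ones in \cite{BC08}, \cite{G10}. Metropolis dynamics is harder because its jump
chain feels the energies. After work on a weakly asymmetric dynamics \cite{MM15}
and on a truncated REM \cite{G16}, \v Cern\'y and Wassmer \cite{CW17} showed that
a clock process attached to Metropolis dynamics converges to a stable
subordinator, in probability and for part of the range of parameters. Gayrard
\cite{G19} then proved the arcsine law for the correlation function itself, almost
surely and in the whole range.

To our knowledge the proof in \cite{G19} is the only one available. It cuts the
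clock into blocks and proves $J_1$ convergence of the blocked clock by the method
of Durrett and Resnick \cite{DR78}. This requires estimates on hitting time
densities, on local times, and on passages from one deep trap to another. A further
argument then leads from the clock to the correlation function. In the present paper
we dispense with all of these steps and compute the double Laplace transform of the
correlation function directly.

\subsection{Main result}\label{S1.1}

Let $\VV_n=\{-1,1\}^n$, and write $x\sim y$ if $x$ and $y$ differ in exactly one
coordinate. The energies $(\HH_n(x),x\in\VV_n)$ are independent centered Gaussian
variables of variance $n$. They are defined for all $n$ on one probability space
$(\Omega,\mathcal F,\P)$, with arbitrary dependence between different values of
$n$. Given $\beta>0$, set $\tau_n(x)=e^{-\beta\HH_n(x)}$. Metropolis dynamics is
the Markov jump process $X_n$ on $\VV_n$ whose non-zero rates are
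\begin{equation}\label{rates}
\lambda_n(x,y)=\frac1n e^{-\beta[\HH_n(y)-\HH_n(x)]^+}
=\frac{\min(\tau_n(x),\tau_n(y))}{n\,\tau_n(x)},\qquad x\sim y.
\end{equation}
Let $\PP_{\mu_n}$ be its law, for fixed energies, when it starts from the uniform
measure $\mu_n$. The correlation function on the time-scale $c_n$ is
\begin{equation}\label{corr}
\CC_n(t,s)=\PP_{\mu_n}\bigl(X_n(c_nt)=X_n(c_n(t+s))\bigr),\qquad t,s>0.
\end{equation}
For $0<\alpha<1$ and $0\le z\le 1$ we write
\[
\Asl_\alpha(z)=\frac{\sin\alpha\pi}{\pi}\int_0^z u^{\alpha-1}(1-u)^{-\alpha}\,du .
\]
Finally, set $\beta_c(\varepsilon)=\sqrt{2\varepsilon\log2}$ and
$\alpha(\varepsilon)=\beta_c(\varepsilon)/\beta$. The result to be proved is
Theorem~1.1 of \cite{G19}.

\begin{theorem}[Gayrard]\label{main}
Let $0<\varepsilon<1$ and $\beta>\beta_c(\varepsilon)$, and define $c_n$ by
$2^{\varepsilon n}\P(\tau_n(x)\ge c_n)=1$. Then, $\P$-almost surely, for all $t>0$
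and $s>0$,
\begin{equation}\label{aging}
\lim_{n\to\infty}\CC_n(t,s)=\Asl_{\alpha(\varepsilon)}\Bigl(\frac t{t+s}\Bigr).
\end{equation}
\end{theorem}

\begin{remark}
The proof also allows one to replace $\varepsilon$, in the definition of $c_n$, by
any sequence $\varepsilon_n\to\varepsilon\in(0,1]$ with
$\varepsilon_n\le1-44\beta\sqrt{n^{-1}\log n}$. An extension of this form, with
unspecified constants, is stated in \cite{G19} after the theorem. The convergence
of the clock process, which is a separate result of \cite{G19}, is neither used nor
reproved here.
\end{remark}

We deduce Theorem \ref{main} from a deterministic criterion for aging
(Theorem \ref{criterion}), whose conditions we then check for the REM
(Theorem \ref{application}).

\subsection{A resolvent criterion for aging}\label{S1.2}

In this subsection $\VV_n$ is any finite set, and $X_n$ is a Markov jump process on
$\VV_n$ with rates $\lambda_n$ and initial distribution $\mu_n$. We assume that it
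is reversible with respect to positive weights $\tau_n$, so that the conductances
$k_n(x,y)=\tau_n(x)\lambda_n(x,y)$ are symmetric. Given $c_n>0$, we define $\CC_n$
by \eqref{corr}. Set
\[
(K_nf)(x)=\sum_y k_n(x,y)\bigl(f(x)-f(y)\bigr),\qquad
\langle f,g\rangle=\sum_xf(x)g(x).
\]
In matrix formulas a function stands for the corresponding diagonal matrix; thus
$X_n$ has generator $-\tau_n^{-1}K_n$. The total variation distance between two
probability measures is
$\|\mu-\mu'\|=\sum_x[\mu(x)-\mu'(x)]^+=\max_{0\le f\le1}\langle\mu-\mu',f\rangle$.

Choose positive weights $w_n$ on $\VV_n$ and a number $\theta_n>0$. The
\emph{exploration process} $Y_n$ is the process with generator $-w_n^{-1}K_n$. It is
reversible with respect to the probability measure $\pi_n$ proportional to $w_n$.
Let $\nu_n(x,\cdot)$ be the distribution of $Y_n$, started at $x$, at an
independent exponential time of mean $\theta_n$. Since
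$\nu_n=(1+\theta_nw_n^{-1}K_n)^{-1}$, we have
\begin{equation}\label{green}
\nu_n(x,y)=\theta_n^{-1}G_n(x,y)w_n(y),\qquad\text{where}\quad
G_n=(K_n+\theta_n^{-1}w_n)^{-1}.
\end{equation}
The Green function $G_n$ is symmetric and positive definite. Writing
$R_n(x)=G_n(x,x)$, it satisfies
\begin{equation}\label{Gfacts}
\sum_yG_n(x,y)w_n(y)=\theta_n,\qquad 0\le G_n(y,x)\le R_n(x)\le\theta_n/w_n(x).
\end{equation}
Indeed, $\nu_n$ is a stochastic matrix, and $\nu_n(y,x)\le\nu_n(x,x)$ by the strong
Markov property at the first visit to $x$. For $a>0$ define
\begin{equation}\label{qZ}
q_n^a(x)=\frac{a\tau_n(x)}{c_n+a\tau_n(x)R_n(x)},\qquad
Z_n(a)=\sum_{x\in\VV_n}q^a_n(x).
\end{equation}
The criterion consists of three conditions, all for $n\to\infty$.

\smallskip
\noindent\textbf{Condition (C0).} $\|\mu_n-\pi_n\|\to0$ and
\[
\eta_n\equiv\max_{x,y}\|\nu_n(x,\cdot)-\nu_n(y,\cdot)\|\to0 .
\]

\noindent\textbf{Condition (C1).} There is $0<\alpha<1$ such that, for every
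rational $a>0$,
\[
Z_n(a)/Z_n(1)\to a^\alpha .
\]

\noindent\textbf{Condition (C2).}
\[
\max_xq^1_n(x)+\sum_{x\ne y}q_n^1(x)G_n(x,y)q_n^1(y)=o\bigl(Z_n(1)\bigr).
\]

\begin{theorem}\label{criterion}
If Conditions (C0), (C1) and (C2) hold for some choice of $w_n$ and $\theta_n$,
then $\CC_n(t,s)\to\Asl_\alpha(t/(t+s))$ for all $t>0$ and $s>0$.
\end{theorem}

The meaning of \eqref{qZ} is given by Proposition \ref{key}. At an exponential time
of mean $c_n/a$, the process $X_n$ is at $x$ with probability close to
$q^a_n(x)/Z_n(a)$ if it starts from $\pi_n$, and with probability close to
$R_n(x)q_n^a(x)$ if it starts from $x$. These are the formulas one finds for a trap
model on the complete graph in which the trap $x$ is chosen with probability
proportional to $1/R_n(x)$ and has mean holding time $\tau_n(x)R_n(x)$. The numbers
$R_n(x)$ account for all quick returns to $x$. We never need to compute them,
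because they drop out of the ratio in Condition (C1).

\begin{remark}
Laplace transforms have been used in the study of aging from the start
\cite{BD95}, \cite{BBG03}, and Bovier and Faggionato \cite{BF05} obtained exact
formulas of the above type for the trap model on the complete graph. Resolvent
equations are also the basis of the approach to metastability of Landim, Marcondes
and Seo \cite{LMS}. Singling out the diagonal term in the resolvent identity, as we
do in Lemma \ref{sandwich}, is a classical device of multiple scattering theory
(see e.g.\ \cite{Fo45}).
\end{remark}

\subsection{Application to Metropolis dynamics of the REM}\label{S1.3}

We return to the model of Section \ref{S1.1}, for which
$k_n(x,y)=n^{-1}\min(\tau_n(x),\tau_n(y))$ when $x\sim y$. We take
\begin{equation}\label{choice}
\rho_n=e^{\beta\sqrt{6n\log n}},\qquad w_n(x)=\min\bigl(1,\rho_n\tau_n(x)\bigr),
\qquad\theta_n=\rho_n^2 .
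\end{equation}
Note that $\rho_n$ grows faster than any power of $n$, while $\log\rho_n=o(n)$.

\begin{theorem}\label{application}
Let $\beta>0$, and let $c_n$ be a deterministic sequence such that
\begin{equation}\label{hyp}
\frac{\log c_n}{\beta^2n}\to\alpha\in(0,1),\qquad
2^n\P(\tau_n(x)\ge c_n)\ge\theta_n^6\quad\text{for all large }n.
\end{equation}
Then, with the choice \eqref{choice} and this value of $\alpha$, Conditions (C0),
(C1) and (C2) hold $\P$-almost surely.
\end{theorem}

Several ideas in the proof of Theorem \ref{application} are borrowed. Exploration
processes with capped weights were introduced in \cite{CW17}, and \eqref{choice} is
essentially the variant used in \cite{G19}. That $Y_n$ does not depend on the depths
of isolated traps, which can therefore be integrated out, is a key observation of
\cite{CW17} and is also central to \cite{G19}. Enclosing a vertex in its valley, as
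in Lemma \ref{diag}, is the ``immersion'' of \cite{G19}. Our spectral gap bound is a
simplified form of the embedding argument of \cite{CW17}; the use of paths that
avoid high energies goes back to \cite{FIKP}. No result of these papers is assumed
below.

The paper proceeds as follows. Section \ref{S2} collects elementary facts about the
landscape. Section \ref{S3} treats the exploration process and Condition (C0).
Conditions (C1) and (C2) are checked in Sections \ref{S4} and \ref{S5}, and
Section \ref{S6} concludes. The appendix (Section \ref{S7}) proves
Theorem \ref{criterion}; it depends only on Section \ref{S1.2} and can be read first.

From now on we usually omit the index $n$. In Sections \ref{S2}--\ref{S5} we assume
\eqref{hyp} and take $n$ large. \emph{Eventually} means $\P$-almost surely for all
but finitely many $n$.

\section{Level sets of the landscape: valleys, hills and isolated traps}\label{S2}

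The variables $\log\tau(x)$ are centered Gaussian with variance
$\sigma^2=\beta^2n$. Call $x$ a \emph{valley point} if $\tau(x)>\rho$ and a
\emph{hill point} if $\tau(x)<1/\rho$. Each of these events has probability at most
$n^{-3}$, and $w(x)=1$ unless $x$ is a hill point.

\begin{lemma}\label{geometry}
Eventually,
\begin{itemize}
\item[(i)] every connected set of valley points has fewer than $n$ elements;
\item[(ii)] every vertex has fewer than $n/4$ hill points among its neighbors;
\item[(iii)] there are at most $2^n/n$ hill points, and $\min_x\tau(x)\ge e^{-n^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
A connected set of $n$ vertices is the range of a walk of $2(n-1)$ steps around a
spanning tree. There are thus at most $2^nn^{2n}$ such sets, and (i) fails with
probability at most $2^nn^{2n}n^{-3n}$. By a union bound over vertices and sets of
neighbors, (ii) fails with probability at most $4^nn^{-3n/4}$. By Markov's
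inequality and a union bound, (iii) fails with probability at most
$n^{-2}+2^ne^{-n^3/(2\beta^2)}$. All three bounds are summable.
\end{proof}

Define the set of \emph{isolated traps} by
\[
D=\bigl\{x\in\VV:\ \tau(x)>\sqrt c\ \text{ and }\ \tau(y)\le\sqrt c\
\text{ for all }y\sim x\bigr\},
\]
and set
\[
\xi(x)=\min\bigl(1,\tau(x)/c\bigr),\qquad m=2^n\,\E\xi(x),\qquad
\delta=\P(\tau(x)>\sqrt c).
\]
Since $c\ge1$ and $\E\xi(x)\ge\P(\tau(x)\ge c)$, we have
\begin{equation}\label{basic}
\xi\le w,\qquad w=1\text{ on }D,\qquad m\ge\theta^6 .
\end{equation}

\begin{lemma}\label{mass}
Eventually $\sum_x\xi(x)\ge m/2$. Moreover, there is $\gamma>0$ such that, for large
$n$,
\begin{equation}\label{small}
\frac{\E\xi(x)}\delta\le e^{-\gamma n},\qquad
\E\sum_{x\notin D}\xi(x)\le e^{-\gamma n}m .
\end{equation}
\end{lemma}

\begin{proof}
The sum $\sum_x\xi(x)$ has mean $m$ and variance at most $m$. It is therefore
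smaller than $m/2$ with probability at most $4/m$, which is summable. Next,
$\P(\tau(x)\ge c)\le\E\xi(x)\le\E(\tau(x)/c)^\alpha=c^{-\alpha}e^{\alpha^2\sigma^2/2}$.
As $\log c=(\alpha+o(1))\sigma^2$, Gaussian tail asymptotics give
\[
\E\xi(x)=e^{-(\alpha^2/2+o(1))\sigma^2},\qquad
\delta=e^{-(\alpha^2/8+o(1))\sigma^2},\qquad
c^{-1/2}=e^{-(\alpha/2+o(1))\sigma^2}.
\]
This proves the first bound in \eqref{small}. If $x\notin D$, then either
$\xi(x)\le c^{-1/2}$ or $\tau(y)>\sqrt c$ for some $y\sim x$. Hence
$\E[\xi(x);x\notin D]\le c^{-1/2}+n\delta\,\E\xi(x)$, and the second bound follows
because $\alpha>\alpha^2$.
\end{proof}

The power $a^\alpha$ in Condition (C1) comes from the next lemma. For $a,r>0$ let
\[
\Psi(a,r)=\E\Bigl[\frac{a\tau(x)}{c+a\tau(x)r}\Bigm|\tau(x)>\sqrt c\Bigr].
\]

\begin{lemma}\label{scaling}
For each $a>0$, $\Psi(a,r)/\Psi(1,r)\to a^\alpha$ uniformly in
$r\in[\theta^{-1},\theta]$.
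\end{lemma}

\begin{proof}
Take any sequence $r=r_n$ in this range and put $L=\log(c/r)$. Since
$\log\theta=o(n)$, we have $L/\sigma^2\to\alpha$ and $\log\sqrt c-L\to-\infty$.
Substituting $\tau(x)=e^{L+u}$ shows that, up to a factor which does not depend on
$a$, $\Psi(a,r)$ equals
\[
\int_{\log\sqrt c-L}^\infty\frac{ae^u}{1+ae^u}\,
e^{-uL/\sigma^2-u^2/(2\sigma^2)}\,du .
\]
Fix $0<\alpha_-<\alpha<\alpha_+<1$. For large $n$ the integrand is at most
$ae^{(1-\alpha_+)u}$ on $u<0$ and at most $e^{-\alpha_-u}$ on $u\ge0$. By dominated
convergence the integral tends to
\[
\int_{\mathbb R}\frac{ae^u}{1+ae^u}\,e^{-\alpha u}\,du
=a^\alpha\int_{\mathbb R}\frac{e^u}{1+e^u}\,e^{-\alpha u}\,du.\qedhere
\]
\end{proof}

\section{Properties of the exploration process}\label{S3}

\subsection{Spectral gap and Condition (C0)}

The spectral gap $\vartheta$ of $Y$ is the largest number such that
$\vartheta\min_{b\in\mathbb R}\sum_xw(x)(f(x)-b)^2\le\langle f,Kf\rangle$ for all
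$f$. We use two textbook facts. The first is the Poincar\'e inequality of the cube:
if $g$ is a function on $\VV$ with uniform average $\bar g$, then
\begin{equation}\label{cube}
\sum_x(g(x)-\bar g)^2\le\frac12\sum_{\{x,y\}}(g(x)-g(y))^2,
\end{equation}
where $\{x,y\}$ runs over the edges. (The Laplacian of the cube has eigenvalues
$0,2,\dots,2n$.) The second holds for every irreducible reversible jump process on a
finite set \cite[Proposition~3]{DS91}: if $P_x$ is the law of $Y$ started at $x$,
then
\begin{equation}\label{tv}
\|P_x(Y(t)\in\cdot\,)-\pi_n\|\le\pi_n(x)^{-1/2}e^{-\vartheta t},\qquad t\ge 0.
\end{equation}

\begin{lemma}\label{gap}
There is a numerical constant $C$ such that eventually $1/\vartheta\le Cn^5\rho$.
\end{lemma}

\begin{proof}
Since $\tau\ge w/\rho$, every function $f$ satisfies
\[
\EE(f)\equiv\sum_{\{x,y\}}\min(w(x),w(y))\,(f(x)-f(y))^2\le n\rho\,\langle f,Kf\rangle .
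\]
Using Lemma \ref{geometry}(ii), choose for each $x$ a neighbor $\hat x$ that is not
a hill point, and put $g(x)=f(\hat x)$. Then
\begin{equation}\label{fg}
\sum_xw(x)(f(x)-g(x))^2\le2\EE(f).
\end{equation}
Let $z^i$ denote the vertex $z$ with its $i$-th coordinate flipped. Given an edge
$\{x,y\}$, Lemma \ref{geometry}(ii), applied to the four vertices
$\hat x,x,y,\hat y$, provides an index $i$ such that the walk
\[
\hat x,\ \hat x^i,\ x^i,\ y^i,\ \hat y^i,\ \hat y
\]
contains no hill point. Erase its loops, if any. By the Cauchy--Schwarz inequality,
$(g(x)-g(y))^2$ is at most five times the contribution of the edges of this path to
$\EE(f)$. The path stays within distance $3$ of $x$, so a given edge is used for at
most $n(n+1)^3$ edges $\{x,y\}$. Therefore
\[
\sum_{\{x,y\}}(g(x)-g(y))^2\le5n(n+1)^3\EE(f).
\]
Together with \eqref{cube}, \eqref{fg} and $w\le1$, this gives
\[
\sum_xw(x)(f(x)-\bar g)^2\le\bigl(4+5n(n+1)^3\bigr)\EE(f)
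\le Cn^5\rho\,\langle f,Kf\rangle.\qedhere
\]
\end{proof}

\begin{proposition}\label{C0}
Condition (C0) holds $\P$-almost surely.
\end{proposition}

\begin{proof}
We have $\pi_n(x)\ge2^{-n}w(x)$. In particular $\pi_n\ge\mu_n$ outside the hill
points. By Lemma \ref{geometry}(iii), eventually $\|\mu_n-\pi_n\|\le1/n$ and
$\min_x\pi_n(x)\ge e^{-2n^2}$. The exponential density of mean $\theta$ is bounded by
$1/\theta$, so \eqref{tv} and Lemma \ref{gap} yield
\[
\max_x\|\nu(x,\cdot)-\pi_n\|
\le\frac1\theta\int_0^\infty\min\bigl(1,e^{n^2-\vartheta t}\bigr)\,dt
=\frac{n^2+1}{\theta\vartheta}=O(n^7/\rho)\to0.\qedhere
\]
\end{proof}

\subsection{Rough bounds on the Green function}

Let $\Omega_n$ be the event that $R(x)\ge1/\theta$ for all $x\in\VV$.

\begin{lemma}\label{diag}
Eventually $\Omega_n$ occurs.
\end{lemma}

\begin{proof}
If $x$ is a valley point, let $A$ be its connected component in the set of valley
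points. Otherwise let $A=\{x\}$. By Lemma \ref{geometry}(i), $|A|\le n$. Every edge
leaving $A$ has an endpoint that is not a valley point, and hence has conductance at
most $\rho/n$. There are at most $n^2$ such edges. By the Cauchy--Schwarz inequality
and \eqref{green},
\[
1=\langle\ind_x,\ind_A\rangle^2
\le\langle\ind_x,G\ind_x\rangle\langle\ind_A,G^{-1}\ind_A\rangle
\le R(x)\,(n\rho+n/\theta)\le R(x)\,\theta.\qedhere
\]
\end{proof}

By \eqref{qZ}, $q^a\le\min(a\tau/c,1/R)$. Thus, as soon as $\theta\ge a$,
\begin{equation}\label{qupper}
q^a(x)\le\theta\,\xi(x)\quad\text{for all $x$, on }\Omega_n .
\end{equation}
In the other direction, \eqref{Gfacts} and \eqref{basic} give
$1/q^1=c/\tau+R\le1/\xi+\theta/w\le2\theta/\xi$. Hence, by Lemma \ref{mass},
eventually
\begin{equation}\label{Zlower}
Z(1)\ge m/(4\theta).
\end{equation}
This lets us turn first moment bounds into almost sure ones.

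\begin{lemma}\label{BC}
If random variables $W_n$ satisfy $\E[|W_n|;\Omega_n]=O(m/\theta^2)$, then
$W_n=o(Z(1))$ $\P$-almost surely.
\end{lemma}

\begin{proof}
By Markov's inequality, $\Omega_n\cap\{|W_n|>m\theta^{-3/2}\}$ has probability
$O(\theta^{-1/2})$, which is summable. Conclude by the Borel--Cantelli lemma,
Lemma \ref{diag} and \eqref{Zlower}.
\end{proof}

\subsection{Independence from the depths of the isolated traps}

Let $\GG$ be the $\sigma$-algebra generated by the set $D$ and the variables
$\tau(x)\ind_{\{x\notin D\}}$, $x\in\VV$.

\begin{lemma}\label{decouple}
The matrix $G$, and hence the event $\Omega_n$, is $\GG$-measurable. Given $\GG$, the
variables $(\tau(x),x\in D)$ are independent, each with the law of $\tau(x)$
conditioned on $\tau(x)>\sqrt c$.
\end{lemma}

\begin{proof}
If $x\in D$ and $y\sim x$, then $w(x)=1$, $y\notin D$ and $k(x,y)=\tau(y)/n$. So $K$
and $w$ are $\GG$-measurable, and so is $G$. The set $D$ is contained in, and
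determined by, the level set $\{x:\tau(x)>\sqrt c\}$. For a fixed $A\subseteq\VV$,
the event $\{D=A\}$ is therefore the intersection of
$\{\tau(x)>\sqrt c\text{ for all }x\in A\}$ with an event that depends only on
$(\tau(y),y\notin A)$. The second claim follows from the independence of the energies.
\end{proof}

\section{Verification of Condition (C1)}\label{S4}

\begin{proposition}\label{C1}
Condition (C1) holds $\P$-almost surely, with $\alpha$ as in \eqref{hyp}.
\end{proposition}

\begin{proof}
It suffices to treat one fixed $a>0$. Put $\bar Z(a)=\sum_{x\in D}\Psi(a,R(x))$ and
write
\[
Z(a)-\bar Z(a)=\sum_{x\notin D}q^a(x)+\sum_{x\in D}\bigl(q^a(x)-\Psi(a,R(x))\bigr)
\equiv W+W'.
\]
By \eqref{qupper} and \eqref{small},
$\E[W;\Omega_n]\le\theta e^{-\gamma n}m=O(m/\theta^2)$. By Lemma \ref{decouple}, the
terms of $W'$ are independent and centered given $\GG$, and $\Omega_n\in\GG$. Using
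\eqref{qupper} and $\xi^2\le\xi$, we get
\[
\E[(W')^2;\Omega_n]\le\E\Bigl[\sum_{x\in D}q^a(x)^2;\Omega_n\Bigr]\le\theta^2m .
\]
Since $m\ge\theta^6$, it follows that $\E[|W'|;\Omega_n]\le\theta\sqrt m\le m/\theta^2$.
Lemma \ref{BC}, applied for $a$ and for $1$, now shows that almost surely
\[
Z(a)=\bar Z(a)+o(Z(1)),\qquad \bar Z(1)=(1+o(1))Z(1).
\]
On $\Omega_n$ we have $R(x)\in[\theta^{-1},\theta]$ for all $x\in D$, by
\eqref{Gfacts} and \eqref{basic}. Hence $\bar Z(a)=(a^\alpha+o(1))\bar Z(1)$ by
Lemma \ref{scaling}, and the proposition follows.
\end{proof}

\section{Verification of Condition (C2)}\label{S5}

\begin{proposition}\label{C2}
Condition (C2) holds $\P$-almost surely.
\end{proposition}

\begin{proof}
By \eqref{qupper}, \eqref{Zlower} and \eqref{basic}, eventually
$\max_xq^1(x)\le\theta$ and $Z(1)\ge\theta^5/4$. This takes care of the maximum. On
$\Omega_n$, the double sum in Condition (C2) is at most $\theta^2\Xi$, where
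\[
\Xi=\sum_{x\ne y}\xi(x)G(x,y)\xi(y).
\]
By \eqref{Gfacts} and \eqref{basic}, both $\sum_yG(x,y)\xi(y)$ and
$\sum_{y\in D}G(x,y)$ are at most $\theta$. As $G$ is symmetric, the pairs with at
least one point outside $D$ contribute at most $2\theta\sum_{x\notin D}\xi(x)$ to
$\Xi$. By Lemma \ref{decouple}, the contribution of the pairs of distinct points of
$D$ has conditional expectation, given $\GG$, at most
\[
\Bigl(\frac{\E\xi}\delta\Bigr)^2\sum_{x,y\in D}G(x,y)
\le\Bigl(\frac{\E\xi}\delta\Bigr)^2\theta\,|D|,
\]
where $\E\xi=2^{-n}m$ is the common mean of the $\xi(x)$. Since $\E|D|\le2^n\delta$,
\eqref{small} gives $\E\,\Xi\le3\theta e^{-\gamma n}m$. Thus
$\E[\theta^2\Xi]=O(m/\theta^2)$, and Lemma \ref{BC} applies.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{application}}\label{S6}

\begin{proof}[Proof of Theorem \ref{application}]
Combine Propositions \ref{C0}, \ref{C1} and \ref{C2}.
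\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and of the remark following it]
Let $2^{\varepsilon_nn}\P(\tau_n(x)\ge c_n)=1$, where
$\varepsilon_n\to\varepsilon\in(0,1]$, $\beta>\beta_c(\varepsilon)$, and
$\varepsilon_n\le1-44\beta\sqrt{n^{-1}\log n}$ for large $n$. This includes every
constant sequence $\varepsilon_n=\varepsilon<1$. Gaussian tail asymptotics give
$(\log c_n)^2/(2\beta^2n)\sim\varepsilon n\log2$, so that
$\log c_n/(\beta^2n)\to\alpha(\varepsilon)\in(0,1)$. Moreover, since
$44\log2>12\sqrt6$,
\[
2^n\P(\tau_n(x)\ge c_n)=2^{(1-\varepsilon_n)n}\ge e^{12\beta\sqrt{6n\log n}}=\theta_n^6 .
\]
Hence \eqref{hyp} holds. By Theorem \ref{application}, Theorem \ref{criterion}
applies to $\P$-almost every realization of the energies, and gives \eqref{aging}
for all $t,s>0$.
\end{proof}

\section{Appendix: Proof of Theorem \ref{criterion}}\label{S7}

We work in the setting of Section \ref{S1.2}. For $a>0$ let $T_a$ be an exponential
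variable of rate $a$, independent of $X$, and set
\[
Q^a(x,y)=\PP_x(X(cT_a)=y),\qquad p^a=\pi_nQ^a,\qquad V=a\tau/c .
\]
Since $X$ has generator $-\tau^{-1}K$,
\begin{equation}\label{resolvent}
Q^a=(K+V)^{-1}V .
\end{equation}
In particular, the symmetric matrix $(K+V)^{-1}$ has non-negative entries. Note that
$q^a=V/(1+VR)$, and define
\[
\bar q^{\,a}=q^a/Z(a),\qquad I^a(x)=\sum_{y:\,y\ne x}G(x,y)q^a(y).
\]
The proof rests on the following two-sided bound.

\begin{lemma}\label{sandwich}
Given a function $f\ge0$, put $U=(K+V)^{-1}f$, $F=Gf+\nu U$ and $M=\max F$. Then
$0\le U\le M$ and, for all $x$,
\begin{equation}\label{sand}
F(x)-M\,I^a(x)\le\bigl(1+V(x)R(x)\bigr)U(x)\le F(x).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{green}, $G^{-1}U+VU=f+\theta^{-1}wU$. Applying $G$ gives $U+GVU=F$, that is,
\[
\bigl(1+V(x)R(x)\bigr)U(x)+\sum_{y:\,y\ne x}G(x,y)V(y)U(y)=F(x).
\]
All terms are non-negative. Dropping the sum gives the upper bound in \eqref{sand}.
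That bound implies $U(y)\le M$ and $V(y)U(y)\le Mq^a(y)$ for all $y$. Inserting the
last inequality in the sum gives the lower bound.
\end{proof}

\begin{proposition}\label{key}
For all $a>0$ and all $x$,
\begin{align}
\|p^a-\bar q^{\,a}\|&\le\eta+\langle\bar q^{\,a},I^a\rangle,\label{key1}\\
|Q^a(x,x)-R(x)q^a(x)|&\le\eta+I^a(x)+p^a(x).\label{key2}
\end{align}
\end{proposition}

\begin{proof}
First apply Lemma \ref{sandwich} with $f=\pi_n$. By \eqref{resolvent} and symmetry,
$VU=p^a$. The function $Gf$ is constant by \eqref{Gfacts}, and the values of $\nu U$
differ by at most $\eta M$ because $0\le U\le M$. Hence $(1-\eta)M\le F\le M$.
Multiplying \eqref{sand} by $q^a(x)$, we obtain
\[
Mq^a(x)\bigl(1-\eta-I^a(x)\bigr)\le p^a(x)\le Mq^a(x).
\]
Summing the upper bound over $x$ shows that $M\ge1/Z(a)$. The lower bound and
$p^a\ge0$ then give $p^a\ge\bar q^{\,a}(1-\eta-I^a)$. Thus
$[\bar q^{\,a}-p^a]^+\le\bar q^{\,a}(\eta+I^a)$, which proves \eqref{key1}.

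Next apply the lemma with $f=V(x)\ind_x$, so that $U=Q^a(\cdot,x)\le1$. By
\eqref{Gfacts}, $F=V(x)G(\cdot,x)+\nu U$ satisfies $M\le1+V(x)R(x)$, and
$F(x)=V(x)R(x)+(\nu U)(x)$. Dividing \eqref{sand} by $1+V(x)R(x)$ gives
\[
-I^a(x)\le Q^a(x,x)-R(x)q^a(x)\le(\nu U)(x).
\]
Finally, $\pi_n=\pi_n\nu$ implies $\|\nu(x,\cdot)-\pi_n\|\le\eta$, so
$(\nu U)(x)\le\eta+\langle\pi_n,U\rangle=\eta+p^a(x)$. This proves \eqref{key2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Write $\CC(t,s)=\Asl_\alpha(t/(t+s))$. For a bounded function $\varphi$ on
$(0,\infty)^2$ put
$\widehat\varphi(a,b)=\iint ab\,e^{-at-bs}\varphi(t,s)\,dt\,ds$.

\smallskip
\noindent\emph{Step 1: convergence of the Laplace transforms.}
Fix positive rationals $a\ne b$ and let $\kappa=b/a$. The ratio $q^a(x)/q^1(x)$
always lies between $1$ and $a$, and likewise for $b$. Condition (C2) therefore
implies that
\[
\max_x\bar q^{\,b}(x),\qquad\langle\bar q^{\,a},I^a\rangle,\qquad
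\langle\bar q^{\,a},I^b\rangle,\qquad\langle\bar q^{\,b},I^b\rangle
\]
all tend to $0$. By \eqref{key1} and Condition (C0), we then have
$\|\mu_nQ^a-\bar q^{\,a}\|\to0$ and $\max_xp^b(x)\to0$. The Markov property and
\eqref{key2} give
\[
\widehat{\CC_n}(a,b)=\sum_x(\mu_nQ^a)(x)\,Q^b(x,x)
=\sum_x\bar q^{\,a}(x)R(x)q^b(x)+o(1).
\]
From $a/q^a=c/\tau+aR$ and the same identity for $b$, we get
$(b-a)Rq^aq^b=bq^a-aq^b$. Hence, by Condition (C1),
\begin{equation}\label{limit}
\widehat{\CC_n}(a,b)=\frac{bZ(a)-aZ(b)}{(b-a)Z(a)}+o(1)
\longrightarrow\frac{\kappa-\kappa^\alpha}{\kappa-1}.
\end{equation}
This limit equals $\widehat\CC(a,b)$. Indeed, the substitution $v=u/(1-u)$ gives
$\CC(t,s)=\frac{\sin\alpha\pi}\pi\int_0^{t/s}v^{\alpha-1}(1+v)^{-1}dv$. For
independent $T_a$ and $T_b$, the event $T_a/T_b>v$ has probability
$\kappa/(\kappa+v)$. Thus
\[
\widehat\CC(a,b)=\frac{\sin\alpha\pi}\pi\int_0^\infty
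\frac{\kappa\,v^{\alpha-1}\,dv}{(1+v)(\kappa+v)}
=\frac\kappa{\kappa-1}\bigl(1-\kappa^{\alpha-1}\bigr),
\]
by partial fractions and Euler's formula
$\int_0^\infty v^{\alpha-1}(\kappa+v)^{-1}dv=\pi\kappa^{\alpha-1}/\sin\alpha\pi$.

The functions $e^{-at-bs}$, with $a\ne b$ positive rationals, span a dense subspace
of $L^1((0,\infty)^2)$. For if a bounded function is orthogonal to all of them, then
its Laplace transform vanishes identically by continuity, so the function is zero
almost everywhere. Since $0\le\CC_n\le1$, we conclude from \eqref{limit} that
\begin{equation}\label{weak}
\iint\varphi\,\CC_n\to\iint\varphi\,\CC\qquad\text{for all }\varphi\in L^1((0,\infty)^2).
\end{equation}

\smallskip
\noindent\emph{Step 2: pointwise convergence.}
Let $d_n(u,v)=\PP_{\mu_n}(X(cu)\ne X(cv))$. This function satisfies the triangle
inequality. For $0<u<v$,
\[
1-d_n(u,v)=\CC_n(u,v-u)=\sum_x\PP_{\mu_n}(X(cu)=x)\,\PP_x\bigl(X(c(v-u))=x\bigr).
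\]
By reversibility and the spectral theorem, $\PP_x(X(t)=x)$ is non-increasing in $t$.
So $d_n(u,v)$ is non-decreasing in $v$ for $v\ge u$.

Fix $0<u<v$ and $0<h<\min(u,v-u)$. Whenever $u-h<u'<u<u''<u+h$ and
$v-h<v'<v<v''<v+h$, these two properties give
\[
|d_n(u,v)-d_n(u',v')|\le d_n(u',u)+d_n(v',v)\le d_n(u',u'')+d_n(v',v'').
\]
Average over $u',u'',v',v''$, uniformly in their intervals. By \eqref{weak}, the
averages of $d_n(u',v')$, $d_n(u',u'')$ and $d_n(v',v'')$ converge as $n\to\infty$ to
the corresponding averages of $d(u,v)=1-\Asl_\alpha(u/v)$. The function $d$ is
continuous on $\{0<u\le v\}$ and vanishes on the diagonal, so these three limits tend
to $d(u,v)$, $0$ and $0$ as $h\downarrow0$. Hence $d_n(u,v)\to d(u,v)$. Taking $u=t$
and $v=t+s$ completes the proof.
\end{proof}

\end{document}
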